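\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ha}{\hat\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Tensor Factors of Affine Demazure Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, for every $w$ and $\la$, how many copies of a perfect crystal
$B$ split off the Demazure crystal $B_w(\la)$. We assume only that one
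Demazure crystal is the product of another with $B$. The number has a closed
formula and can be read from the character. The corresponding factorization
of characters holds in all affine types with no assumption.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Take $\g=\widehat{\mathfrak{sl}}_2$, a weight $\la=a\La_0+b\La_1$ of level
$l=a+b$, and $w=\cdots r_0r_1r_0$ of length $k\ge1$. By Sanderson's formula
\cite{S}, the Demazure crystal $B_w(\la)$ has $(a+1)(l+1)^{k-1}$ elements.
The power of $l+1$ becomes visible when $B(\la)$ is realized by paths in the
perfect crystal with $l+1$ elements. The last $k-1$ entries of a path in
$B_w(\la)$ are free, and one more entry is free exactly when $b=0$.

For a general affine $\g$ and a perfect crystal $B$, Kuniba, Misra, Okado and
Uchiyama \cite{KMOU} found sufficient conditions (II)--(IV), recalled in
section 2.6, for an isomorphism
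\begin{equation}\label{eq:shape}
B_w(\la)\simeq u_{\la_j}\ot X\ot B^{\ot(j-\kappa)},\qquad X\subset B^{\ot\kappa}.
\end{equation}
The conditions concern one sequence of Weyl group elements, and they must be
checked in $B$ for each $\la$. This was done for many crystals with
$\la=l\La_0$ in \cite{KMOTU}. It was conjectured there that the same
sequences work for every $\la$, with mixing index $\kappa=2$.

Later work concentrates on Demazure modules stable under the underlying
simple Lie algebra. In nonexceptional types, $u_{l\La_0}\ot B$ is a Demazure
crystal for every product $B$ of perfect Kirillov--Reshetikhin (KR) crystals
of level $l$ \cite{FSS,ST}; see \cite{N} for mixed levels. Stable Demazure
modules and their characters were factored in \cite{FL,CSVW,KV,VV}. In type
$A$ at level one, a factorization without stability follows from that of
nonsymmetric Macdonald polynomials at $q=1$ \cite{AS}.

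Here we replace the sufficient criterion of \cite{KMOU} by a necessary and
sufficient one, valid for all $w$ and $\la$. We attach explicit integers
$k_1,\dots,k_n$ to the weight $w\la$, and let $m_1,\dots,m_n$ be suitable
coordinates of the highest weight of $B$. With characters taken modulo the
null root $\delta$, Theorem \ref{th:main} says
\[
B_w(\la)=X\ot B^{\ot k}\text{ for some }X
\iff (\ch B)^k\mid\ch B_w(\la)
\iff km_i\le k_i\text{ for all }i.
\]
It also identifies $X$ as a Demazure crystal. Its one assumption, called (D),
is that some Demazure crystal is the product of another with $B$. This is
necessary for the conclusion. It holds whenever the theorem of \cite{KMOU}
applies to $B$ for even one $\la$.

It follows that in nonexceptional types every Demazure crystal of level $l$
is one of finitely many, tensored with KR crystals. For characters we prove
the criterion and this factorization in all affine types, without (D) and
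without a perfect crystal. We also deduce the conjecture of \cite{KMOTU} for
an arbitrary perfect crystal of any type.

Section 1 collects the facts we need about crystals. Section 2 states and
proves the theorem and gives the applications. Section 3 writes out type $A$,
and section 4 discusses what is not proved here.

\section{Demazure crystals and perfect crystals}

\subsection{Notation}
Let $\g$ be an affine Lie algebra with nodes $I=\{0,\dots,n\}$ and labels
$a_i,a_i^\vee$ as in \cite{Kac}. We write $\al_i,h_i,\La_i,r_i$ for the simple
roots, simple coroots, fundamental weights and simple reflections, and $W$
for the Weyl group. Unless stated otherwise, weights and characters are taken
modulo $\delta$, that is, in $P_{cl}=\bigoplus\Z\La_i$.

Fix $l\ge1$. Let $P_l$ and $P_0$ be the sets of weights of level $l$ and $0$,
and let $E_l$ and $E_0$ be their real affine spans. Put $o=l\La_0$ and
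$W_0=\langle r_1,\dots,r_n\rangle$. The group $W$ acts on $E_0$ through
$W_0$, preserving an inner product $(\,,)$. The weights
$\varpi_i=\La_i-a_i^\vee\La_0$ ($1\le i\le n$) form a basis of $P_0$.

On $E_l$, the group $W$ acts as an affine reflection group. By
\cite[VI.2.5]{Bo} there is a reduced root system $\Sigma$ of linear forms on
$E_0$ whose Weyl group is $W_0$, such that the walls in $E_l$ are given by
$\al(x-o)\in\Z$, $\al\in\Sigma$. We write $\al^\vee\in E_0$ for the coroot,
$s_\al$ for the reflection, and $t_\nu$ for translation by $\nu$. Then
$W=W_0\ltimes M$, where $M=\sum\Z\al^\vee$. A \emph{chamber} is an open Weyl
chamber in $E_0$.

Let $\gamma_1,\dots,\gamma_n$ be the simple roots of $\Sigma$, and
$\omega_1,\dots,\omega_n$ the dual basis. Put $c_i=\max(1,a_i/a_i^\vee)$ and
$\pi_i=lc_i\varpi_i$. Then $\pi_i=\omega_i$, except that $\pi_n=2\omega_n$ in
type $A_{2n}^{(2)}$.

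For $\al\in\Sigma$ and $x\in E_l$, set
\[
\ha(x)=\begin{cases}\al(x-o)-1&(\al>0),\\ \al(x-o)&(\al<0).\end{cases}
\]
The open dominant alcove $A$ is defined by $-1<\ha<0$ for all $\al$. Up to
positive factors, the positive real coroots of $\g$ are the functions
\begin{equation}\label{eq:coroots}
p-\ha\qquad(\al\in\Sigma,\ p\in\Z_{\ge0})
\end{equation}
on $E_l$. For $\eta\in E_l$ we define two convex cones in $E_0$:
\begin{align*}
K(\eta)&=\{\nu\mid\al(\nu)\ge0\text{ whenever }\ha(\eta)\ge0\},\\
N(\eta)&=\{\nu\mid\al(\nu)\ge0\text{ whenever }\ha(\eta)>0\}.
\end{align*}
Both contain the open set $\eta-A$, so they are unions of closed chambers.
(They are a form of length positivity; cf.\ \cite{Sc}.) By
(\ref{eq:coroots}), $\nu\in K(\eta)$ if and only if
\begin{equation}\label{eq:K}
\langle\nu,h\rangle>0\ \Longrightarrow\ \langle\eta,h\rangle>0
\qquad\text{for all positive real coroots }h.
\end{equation}
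In particular, $\nu\in K(\eta)$ implies $\nu\in K(\eta+\nu)$.

\subsection{Demazure crystals}
Let $\B$ be the disjoint union of the $B(\la)$ for dominant $\la\in P_l$. For
$\xi=w\la$, write $D(\xi)=B_w(\la)$, and let $u_\xi$ be its extremal element
of weight $w\la$. The Bruhat order $\xi\preceq\xi'$ is equivalent to
$D(\xi)\subset D(\xi')$, and also to $u_\xi\in D(\xi')$. Reflecting a point
in a wall, from the side of $A$ to the other side, raises it in this order.
The shortest $w$ with $\xi=w\la$ has length
\[
\ell(\xi)=\sum_{\al\in\Sigma}\max(0,\lceil\ha(\xi)\rceil).
\]

Put $F_iX=\bigcup_{p\ge0}\ft_i^pX\setminus\{0\}$. Let $r_i*\xi$ be $r_i\xi$ if
$\langle\xi,h_i\rangle>0$, and $\xi$ otherwise. A subset of a crystal has the
\emph{string property} if, for all $i$, it meets each $i$-string in nothing,
in its top element, or in the whole string. Kashiwara \cite{K1} proved that
$D(\xi)$ has the string property and that
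\begin{equation}\label{eq:rec}
F_iD(\xi)=D(r_i*\xi).
\end{equation}
Unions of Demazure crystals then have the string property too. We use the
tensor product convention of \cite{KMOU}. The next lemma is a variant of
Lemma 1 there.

\begin{lemma}\label{le:string}
If $X\subset B_1$ has the string property, then so has $X\ot B_2$, and
$F_i(X\ot B_2)=(F_iX)\ot B_2$.
\end{lemma}

\begin{proof}
Consider one $i$-string $S$ of $B_1$. The only nontrivial case is
$X\cap S=\{b\}$, with $b$ the top of $S$. Every string of $S\ot B_2$ starts
at an element $b\ot b_2$ with $\varepsilon_i(b_2)\le\varphi_i(b)$. If equality
holds, the string stays in $b\ot B_2$. Otherwise it leaves at the first step.
\end{proof}

\begin{lemma}\label{le:face}
Let $\xi\in P_l$ and $\rho\in N(\xi)$. Consider the elements $b\in D(\xi)$
that maximize $(\rho,\wt b-o)$.
\begin{enumerate}
\item[(i)] If $\rho$ is interior to $N(\xi)$, the only one is $u_\xi$.
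\item[(ii)] Suppose $\ha(\xi)>0$, the equation $\al=0$ defines a facet of
$N(\xi)$, and $\rho$ is in the relative interior of that facet. Then their
weights have the form $\xi-t\al^\vee$ with $0\le t\le\ha(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The crystal $D(\xi)$ has the character of the Demazure module
$U(\mathfrak n^+)u_\xi$ of $\g$. By the PBW theorem, this module is spanned by
vectors $e_{\beta_1}\cdots e_{\beta_s}u_\xi$, where the $\beta_j$ are positive
real roots whose coroots are negative on $\xi$. By (\ref{eq:coroots}), each
$\beta_j$ is, modulo $\delta$, a positive multiple of some $-\gamma^\vee$ with
$\hat\gamma(\xi)>0$. This proves (i).

In (ii) it shows that the maximizing weights are $\xi-t\al^\vee$ with
$t\ge0$, and that their weight spaces add up to $U(\mathfrak b')u_\xi$. Here
$\mathfrak b'$ is spanned by the Cartan subalgebra and the positive root
spaces whose roots lie in $\mathbb R\al^\vee$ modulo $\delta$.

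Let $\beta$ be the positive real root with wall $\ha=0$. View roots as
functions on $E_l$ through the invariant form. Every other root $\beta'$ of
$\mathfrak b'$ is positive on this wall, so $\beta'-\beta$ is not a negative
root. Hence $\mathfrak b'+\g_{-\beta}$ is a subalgebra. Since
$\g_{-\beta}u_\xi=0$, the space $U(\mathfrak b')u_\xi$ is stable under
$\g_{\pm\beta}$. Its weights are therefore symmetric under
$t\mapsto\ha(\xi)-t$, which gives the upper bound.
\end{proof}

\subsection{Perfect crystals}
Let $B$ be perfect of level $l$ \cite[Definition 4.6.1]{KMN}. We use the
following properties.

The crystal $B$ is connected and comes from a crystal (pseudo-)base of a
finite-dimensional $U_q'(\g)$-module. Its weights lie in the convex hull of
$W\mu$ for a nonzero dominant weight
\[
\mu=m_1\omega_1+\dots+m_n\omega_n\in P_0,
\]
and each $\nu\in W\mu$ is the weight of exactly one element $b_\nu$. For a
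chamber $C$, we let $\nu_C$ be the point of $W\mu$ in $\overline C$.

Finally, there are a permutation $\sigma$ of the dominant weights in $P_l$
and isomorphisms $B(\la)\simeq B(\sigma\la)\ot B$. These isomorphisms are
unique. We use them to identify $\B$ with $\B\ot B$, and we write
$\la_j=\sigma^j\la$.

\subsection{Fundamental crystals}
Fix $\varpi\in\{\varpi_1,\dots,\varpi_n\}$, and let $B'$ be the crystal of the
corresponding level zero fundamental module \cite[section 5]{K2}. It is the
quotient of the extremal weight crystal $B(\varpi)$ by an automorphism $z$
that shifts weights by a nonzero multiple of $\delta$. Its weights lie in the
convex hull of $W\varpi$. Each $\zeta\in W\varpi$ is the weight of exactly one
element $b'_\zeta$, and these are the only extremal elements. The crystal
$B'$ need not be perfect. We shall use it to move between the components of
$\B$.

\begin{lemma}\label{le:kash}
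Let $\eta\in P_l$ and $\zeta\in W\varpi\cap K(\eta)$. Let $\Gamma(\eta)$ be the
connected component of $u_\eta\ot b'_\zeta$ in $\B\ot B'$. Then $\Gamma(\eta)$
is isomorphic to a component of $\B$, and the isomorphism carries
$\Gamma(\eta)\cap(D(\eta)\ot B')$ onto $D(\eta+\zeta)$.
\end{lemma}

\begin{proof}
First let $\eta$ be dominant. Then $\langle\zeta,h_i\rangle\le0$ whenever
$\langle\eta,h_i\rangle=0$. Lift $\eta$ and $\zeta$ to affine weights, and let
$V(\zeta)$ be the extremal weight module. Put
$V=U_q(\g)(u_\eta\ot u_\zeta)\subset V(\eta)\ot V(\zeta)$. Kashiwara
\cite[Corollary 3.2, Theorem 3.3]{K3} proves that
\[
V\cap(u_\eta\ot V(\zeta))=U_q^+(\g)(u_\eta\ot u_\zeta),
\]
that the same equality holds for the crystals, and that there is a
homomorphism $V\to V(\eta+\zeta)$, compatible with global bases, sending
$u_\eta\ot u_\zeta$ to $u_{\eta+\zeta}$. Its target is an irreducible highest
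weight module, and it maps the space above onto the Demazure module
$U_q^+(\g)u_{\eta+\zeta}$. This proves the assertion with
$B(\zeta)\simeq B(\varpi)$ in place of $B'$. The translates of the component
by powers of $z$ have different highest weights, so they are disjoint. The
assertion therefore descends to $B'$.

Now use induction on $\ell(\eta)$. Suppose $\langle\eta,h_i\rangle<0$. By
(\ref{eq:K}) we have $\langle\zeta,h_i\rangle\le0$ and
$r_i\zeta\in K(r_i\eta)$. The elements $u_{r_i\eta}\ot b'_{r_i\zeta}$ and
$u_\eta\ot b'_\zeta$ are the two ends of an $i$-string. Apply $F_i$ to the
assertion for $(r_i\eta,r_i\zeta)$, using Lemma \ref{le:string} and
(\ref{eq:rec}).
\end{proof}

The next two lemmas follow familiar arguments from \cite{AK,KMN}. We give
proofs because $B$ is not assumed to be simple.

\begin{lemma}\label{le:flow}
(i) Any element of $B$ can be reached from any other by the $\et_i$.

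(ii) Let $W$ act transitively on a finite set $\Omega$, and let
$\rho:\Omega\to E_0$ be equivariant with regular values. Then any element can
be reached from any other by steps $x\to r_ix$ with
$\langle\rho(x),h_i\rangle>0$. The same holds with $<0$.
\end{lemma}

\begin{proof}
Give an arrow $b\to\et_ib$ the weight
$a_i^\vee\varepsilon_i(b)(\varphi_i(b)+1)$, and a step $x\to r_ix$ the weight
$a_i^\vee|\langle\rho(x),h_i\rangle|$. Since $\sum a_i^\vee h_i$ vanishes on
$E_0$, the total weight entering any vertex equals the total weight leaving
it. So a set of vertices that no arrow leaves is entered by no arrow. Both
graphs are connected, and the claims follow.
\end{proof}

\begin{lemma}\label{le:R}
There is an isomorphism $B\ot B'\simeq B'\ot B$. It sends $b_\nu\ot b'_\zeta$
to $b'_\zeta\ot b_\nu$ whenever $\nu$ and $\zeta$ lie in one closed chamber.
\end{lemma}

\begin{proof}
We first show that $B\ot B'$ is connected. Let $Z$ be a component. If
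$b\ot b'\in Z$ and $\et_ib\ne0$, some power of $\et_i$ gives an element
$\et_ib\ot b''$. By Lemma \ref{le:flow}(i), $Z$ meets $b_\mu\ot B'$.

Consider pairs $(\rho,b')$, with $\rho$ in a fixed regular orbit in $E_0$,
such that $b_{\nu_C}\ot b'\in Z$ for the chamber $C$ of $\rho$. If
$\langle\rho,h_i\rangle<0$, then $\varphi_i(b_{\nu_C})=0$. Going to the top of
the $i$-string therefore gives the pair $(r_i\rho,\et_i^{\max}b')$. This step
adds $-\varphi_i(b')(\rho,\al_i)\ge0$ to $(\rho,\wt b')$.

Start from a pair maximizing $(\rho,\wt b')$. At every step we must have
$\varphi_i(b')=0$, so the step is the Weyl group action of $r_i$ on the pair.
By Lemma \ref{le:flow}(ii) the steps cover the whole orbit. Hence $b'$ is
extremal, with weight in $\overline C$. It follows that $Z$ contains
$b_\mu\ot b'_\varpi$, so there is only one component.

Let $V,V'$ be the modules of $B,B'$. The universal $R$-matrix gives a nonzero
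homomorphism $R:V\ot V'_z\to V'_z\ot V$ over Laurent series in the spectral
parameter $z$. As the conditions on $R$ are linear, there is also one over
$\Q(q,z)$. Extend the crystal lattices to the discrete valuation ring
$\Q(z)[q]_{(q)}$. Scale $R$ so that it maps the first lattice into the second
and has nonzero reduction $\bar R$ at $q=0$.

The map $\bar R$ commutes with the $\et_i$ and $\ft_i$, which act on basis
lines by the tensor product rule. By connectedness $\bar R$ kills no basis
line. The weight $\mu+\varpi$ has multiplicity one, so $\bar R$ sends the line
of that weight to a basis line. By connectedness it does so for every basis
line, and it induces a strict morphism of crystals.

If two elements have the same image, a word in the operators taking one to
$b_\mu\ot b'_\varpi$ takes the other there too. The morphism is thus injective,
hence bijective. The last assertion holds because $\nu+\zeta$ has
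multiplicity one.
\end{proof}

\section{Tensor factors of a Demazure crystal}

\subsection{Theorem}
Besides perfectness we make one assumption on $B$.
\begin{description}
\item[(D)] There is a pair $\eta,\xi\in P_l$ with $D(\eta)\ot B=D(\xi)$.
\end{description}
In nonexceptional types, every tensor product of KR crystals $B^{i,lc_i}$ is
perfect and satisfies (D) with $\eta=o$; see \cite{FOS}, \cite{FSS} and
\cite[Theorem 6.1]{ST}. In any type, a perfect fundamental crystal satisfies
(D) by Lemma \ref{le:kash}. We show in section 2.6 that the hypotheses of
\cite{KMOU} imply (D). This covers the cases of types $G_2^{(1)}$ and
$D_4^{(3)}$ listed in \cite{AM}.

Given $\xi\in P_l$, choose $v\in W_0$ such that $\xi^+=v^{-1}(\xi-o)$ is
dominant. For $\nu\in E_0$, let $W_\nu$ be its stabilizer in $W_0$. With
$[x]_+=\max(0,\lfloor x\rfloor)$, define
\begin{equation}\label{eq:k}
k_i(\xi)=\Bigl[\,\min_{\al\in vW_{\omega_i}\gamma_i}\ha(\xi)\Bigr]_+
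\qquad(1\le i\le n).
\end{equation}
This does not depend on $v$. Indeed, $k_i(\xi)=0$ if $\gamma_i(\xi^+)=0$, and
otherwise $W_{\xi^+}\subset W_{\omega_i}$.

\begin{theorem}\label{th:main}
Let $B$ be a perfect crystal of level $l$ satisfying (D). Then the $m_i$ are
integers, and for all $\xi\in P_l$ and $k\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $D(\xi)=X\ot B^{\ot k}$ for some subset $X\subset\B$.
\item[(b)] $(\ch B)^k$ divides $\ch D(\xi)$ in $\Z[P_{cl}]$.
\item[(c)] $km_i\le k_i(\xi)$ for $i=1,\dots,n$.
\end{enumerate}
When they hold, $X=D(\xi-kv\mu)$.
\end{theorem}

\subsection{Three lemmas on weights}
In this subsection $\mu=\sum m_i\omega_i$ is any dominant element of $P_0$
with $m_i\in\Z$. We set
\[
Y(\eta)=\bigcup_{\nu\in W\mu}D(\eta+\nu)\quad(\eta\in P_l),\qquad
L=\sum_{\al>0}\al(\mu).
\]

\begin{lemma}\label{le:Y}
\begin{enumerate}
\item[(i)] The maximal members of the union $Y(\eta)$ are those with
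$\nu\in K(\eta)$. For these, $\ell(\eta+\nu)=\ell(\eta)+L$.
\item[(ii)] $F_iY(\eta)=Y(r_i*\eta)$ for all $i\in I$.
\item[(iii)] Let $v\in W_0$. Suppose $\ha(\eta)\ge0$ for all
$\al\in vW_\mu\gamma_i$ and all $i$ with $m_i>0$. Then
$Y(\eta)=D(\eta+v\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\nu\notin K(\eta)$. Choose $\al$ with $x=\ha(\eta)\ge0$ and
$\al(\nu)=-p\le-1$. Put $s=\max(0,\lceil x-p\rceil)$, so that
$x-p\le s\le x$. Reflect $\eta+\nu$ in the wall $\ha=s$ and then in the wall
$\ha=s+p$. The value of $\ha$ goes from $x-p\le s$ to $2s-x+p\le s+p$, and then
to $x+p$. Thus both reflections weakly raise the point, and
$\eta+\nu\prec\eta+s_\al\nu$.

Suppose $\nu\in K(\eta)$. If $\al(\nu)>0$, then $\widehat{(-\al)}(\eta)<0$, that
is, $\ha(\eta)>-1$. The formula for $\ell$ now gives
$\ell(\eta+\nu)=\ell(\eta)+L$. These members have equal length, so they are
pairwise incomparable.

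(ii) If $\langle\eta,h_i\rangle\le0$, then $\langle\eta+\nu,h_i\rangle\le0$ for
all $\nu\in K(\eta)$. So $F_iY(\eta)=Y(\eta)$ by (i). For every $\eta$ we have
$F_iY(\eta)=F_iY(r_i\eta)$, because $F_iD(\xi)=F_iD(r_i\xi)$. This gives the
other case.

(iii) Let $\nu\in K(\eta)\cap W\mu$. Choose $u\in W_\mu$ so that
$\gamma_i(uv^{-1}\nu)\ge0$ whenever $m_i=0$. The hypothesis gives the same
inequality when $m_i>0$. Hence $uv^{-1}\nu=\mu$ and $\nu=v\mu$. Now use (i).
\end{proof}

\begin{lemma}\label{le:div}
Let $\chi\in\Z[P_0]$ have the convex hull $\Pi$ of $W\mu$ as its Newton
polytope. If $\chi$ divides $\ch D(\xi)$, then $m_i\le k_i(\xi)$ for all $i$.
\end{lemma}

\begin{proof}
Take $v$ as in (\ref{eq:k}), and put $\nu=v\mu$ and $N=N(\xi)$. The image
under $v$ of the dominant chamber lies in $N$, since $\ha(\xi)>0$ implies
$\al(\xi-o)>0$.

In each direction, the face of $\Pi$ is a Minkowski summand of the face of
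the Newton polytope of $\ch D(\xi)$. By Lemma \ref{le:face}(i), the face of
$\Pi$ is a vertex for every direction interior to $N$. That interior is
connected, so the vertex is always $\nu$. Hence $\nu$ lies in the closure of
every chamber in $N$. Fix $i$ with $m_i>0$ and put $\omega=v\omega_i$. Then
$\omega$ and $\nu-m_i\omega$ lie in all these closures too.

Let $\al=0$ define a facet of $N$, with $\ha(\xi)>0$. For a direction in this
facet, the face of $\Pi$ contains $\nu$ and $\nu-\al(\nu)\al^\vee$. Lemma
\ref{le:face}(ii) gives
\[
\ha(\xi)\ge\al(\nu)\ge m_i\al(\omega).
\]
Thus $\eta=\xi-m_i\omega$ satisfies $K(\eta)\subset N$, and $\omega$ lies in
the closure of every chamber in $K(\eta)$.

Put $S=\{\gamma\in\Sigma\mid\hat\gamma(\eta)\ge0\}$. It remains to prove that
$S$ contains the orbit $O=W_\omega v\gamma_i$, on which $\al(\omega)=1$. Note
that a root which is a sum of two elements of $S$ lies in $S$, since
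$\widehat{\gamma+\gamma'}\ge\hat\gamma+\hat\gamma'$. Also $\gamma(\omega)\ge0$
for $\gamma\in S$.

Fix a regular $\rho\in K(\eta)$. Suppose $O\not\subset S$, and choose
$\al\in O\setminus S$ with $\al(\rho)$ minimal. Since $\al(\omega)>0$, the root
$\al$ is positive on every chamber in $K(\eta)$. By duality of cones,
\[
\al=\sum_{\gamma\in S}x_\gamma\gamma,\qquad x_\gamma\ge0.
\]
The root $\al$ belongs to a simple system whose other members vanish on
$\omega$. Let $\gamma\ne\al$ be a root with $\gamma(\omega)>0$. It is positive
in that system and contains $\al$ with coefficient $\gamma(\omega)$. Its
support is connected, so it also contains a neighbour of $\al$. Hence
$\gamma(\al^\vee-2\omega)<0$.

Such a root occurs in the sum with $x_\gamma>0$, whereas
$\al(\al^\vee-2\omega)=0$. So some $\gamma\in S$ has $\gamma(\omega)=0$ and
$\gamma(\al^\vee)>0$. Then $s_\gamma\al\in O$ takes a smaller value on $\rho$,
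and so $s_\gamma\al\in S$. Adding $\gamma$ repeatedly along the root string
gives $\al\in S$, a contradiction.
\end{proof}

\begin{lemma}\label{le:ray}
For each $\theta\in P_l$ there are a regular $\rho\in M$ and a sequence
$i_1,i_2,\dots$ in $I$, of period $m$, with the following properties.
\begin{enumerate}
\item[(i)] The numbers
$n_p=\langle r_{i_{p-1}}\cdots r_{i_1}\theta,h_{i_p}\rangle$ are positive and
tend to infinity.
\item[(ii)] Let $\eta_p\in P_l$ satisfy $\eta_p=r_{i_p}*\eta_{p-1}$ for all
large $p$. Then $\eta_{km}-k\rho$ is constant for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a regular $\rho\in M\cap K(\theta)$ and a reduced word
$t_\rho=r_{i_m}\cdots r_{i_1}$, and repeat it periodically. All the resulting
words are reduced, so the coroots
$h^{(p)}=r_{i_1}\cdots r_{i_{p-1}}h_{i_p}$ are positive. Each becomes negative
under a power of $t_\rho$, which forces $\langle\rho,h^{(p)}\rangle>0$. Now
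$n_p=\langle\theta,h^{(p)}\rangle>0$ by (\ref{eq:K}), and
$n_{p+km}=n_p+k\langle\rho,h^{(p)}\rangle$. This proves (i).

For (ii), put $x_p=r_{i_1}\cdots r_{i_p}\eta_p$ and let $p$ be large. If
$\langle x_{p-1},h^{(p)}\rangle\ge0$, then $x_p=x_{p-1}$. Otherwise $x_p$ is the
reflection of $x_{p-1}$ in the wall of $h^{(p)}$, and $x_p\prec x_{p-1}$. The
second case can occur only finitely often.
\end{proof}

\subsection{The product of a Demazure crystal with $B$}

\begin{proposition}\label{pr:union}
Let $B$ be perfect and satisfy (D). Then the $m_i$ are integers, and
$D(\eta)\ot B=Y(\eta)$ for every $\eta\in P_l$.
\end{proposition}

\begin{proof}
For a chamber $C$, let $C^+$ be the set of $\eta\in P_l$ with $\al(\eta-o)>1$
for all $\al$ positive on $C$. For these, $K(\eta)=N(\eta)=\overline C$. We say
that $\eta$ is \emph{deep} in $C$ if all these values are sufficiently large.
Call $\eta\in C^+$ \emph{good} if $D(\eta)\ot B=D(\eta+\nu_C)$. In that case
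Lemma \ref{le:face}(i) gives $u_\eta\ot b_{\nu_C}=u_{\eta+\nu_C}$.

\medskip\noindent
\emph{Step 1. There is a good point.}
Take any sequence from Lemma \ref{le:ray}, and apply
$F_{i_1},F_{i_2},\dots$ to the equality in (D). By Lemmas \ref{le:string} and
\ref{le:ray}(ii), there are $x,x'$ with $D(x+k\rho)\ot B=D(x'+k\rho)$ for large
$k$. Both points eventually lie in $C^+$, where $C$ is the chamber of $\rho$.
Maximizing $(\rho,\wt-o)$ on both sides gives $x'=x+\nu_C$.

\medskip\noindent
\emph{Step 2. All deep points are good.}
Let $\eta\in C^+$ be good and put $\nu=\nu_C$. Take $B'$ as in section 1.4 and
$\zeta\in W\varpi\cap\overline C$. Lemma \ref{le:R} gives an isomorphism
\[
\B\ot B'\ot B\simeq\B\ot B\ot B'=\B\ot B'.
\]
It sends $D(\eta)\ot B'\ot B$ onto $D(\eta+\nu)\ot B'$, and
$u_\eta\ot b'_\zeta\ot b_\nu$ to $u_{\eta+\nu}\ot b'_\zeta$. By Lemma
\ref{le:kash} and perfectness, $\Gamma(\eta)\ot B$ is connected. So it is sent
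onto $\Gamma(\eta+\nu)$.

Intersect these sets and apply Lemma \ref{le:kash} on both sides. We obtain
an isomorphism of highest weight crystals that carries $D(\eta+\zeta)\ot B$
onto $D(\eta+\zeta+\nu)$. Such an isomorphism is unique, so $\eta+\zeta$ is
good.

As $\varpi$ varies, these $\zeta$ generate the monoid $P_0\cap\overline C$.
Hence all points deep in $C$ are good. If $h_i$ is positive on $C$, applying
$F_i$ shows the same for $r_iC$. By Lemma \ref{le:flow}(ii), it holds for
every chamber.

\medskip\noindent
\emph{Step 3. The $m_i$ are integers.}
Let $\rho\in M$ be far inside the dominant chamber, and let $1\le i\le n$. The
points $\eta=o+\rho$ and $\eta'=\eta+r_i\mu-\mu$ are good. Since $\eta+\mu$ and
$\eta'+\mu$ are in one $W$-orbit, $D(\eta)\ot B$ and $D(\eta')\ot B$ lie in one
component. Then so do $D(\eta)$ and $D(\eta')$, which means
$\eta'\in Wo=o+M$. Thus $m_i\gamma_i^\vee\in M$ and $m_i\in\Z$.

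\medskip\noindent
\emph{Step 4. Arbitrary $\eta$.}
Let $Z(\eta)$ denote either of the families $D(\eta)\ot B$ and $Y(\eta)$. By
Lemmas \ref{le:string} and \ref{le:Y}, both have the string property and
satisfy $F_iZ(\eta)=Z(r_i*\eta)$. They agree at deep points by Step 2.

Fix $b_0\in\B$ and $\eta_0\in P_l$, and apply Lemma \ref{le:ray} to
$\theta=\wt b_0$. Define
\[
b_p=\ft_{i_p}^{\,n_p}b_{p-1},\qquad
\eta_p=\begin{cases}r_{i_p}*\eta_{p-1}&\text{if }\varepsilon_{i_p}(b_{p-1})=0,\\
\eta_{p-1}&\text{otherwise.}\end{cases}
\]
In both cases the string property shows that $b_{p-1}\in Z(\eta_{p-1})$ if and
only if $b_p\in Z(\eta_p)$.

The affine weights of the $b_p$ are $W$-conjugate, so they have the same
square length. In the second case, the weight of $\et_{i_p}b_{p-1}$ has square
length larger by $(n_p+1)(\al_{i_p},\al_{i_p})$. Square lengths of weights of
$B(\la)$ are bounded above \cite[Proposition 11.4]{Kac}, so this case occurs
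only finitely often. By Lemma \ref{le:ray}(ii), $\eta_{km}$ is deep for large
$k$. Hence $b_0\in D(\eta_0)\ot B$ if and only if $b_0\in Y(\eta_0)$.
\end{proof}

\subsection{Proof of the theorem}
The $m_i$ are integers by Proposition \ref{pr:union}. Clearly (a) implies (b).
Lemma \ref{le:div}, applied to $(\ch B)^k$ and $k\mu$, shows that (b) implies
(c).

Assume (c) and put $\nu=v\mu$. Let $m_i>0$ and $\al\in vW_\mu\gamma_i$. Then
$\al(\nu)=m_i$. Since $W_\mu\subset W_{\omega_i}$, we also have
$\ha(\xi)\ge km_i$. Thus $\ha(\xi-j\nu)\ge0$ for $1\le j\le k$. Proposition
\ref{pr:union} and Lemma \ref{le:Y}(iii) give
\[
D(\xi-j\nu)\ot B=D(\xi-(j-1)\nu)\qquad(1\le j\le k).
\]
Hence $D(\xi)=D(\xi-k\nu)\ot B^{\ot k}$. This proves (a) and determines $X$.
\qed

\medskip
We can now decide exactly when (\ref{eq:shape}) holds.

\begin{corollary}
Assume (D), and let $j\ge\kappa\ge1$. Then
$B_w(\la)=u_{\la_j}\ot X\ot B^{\ot(j-\kappa)}$ for some $X\subset B^{\ot\kappa}$
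if and only if $(j-\kappa)m_i\le k_i(w\la)$ for all $i$ and
$w\la\preceq\la_j+j\nu$ for some $\nu\in W\mu$.
\end{corollary}

\begin{proof}
For dominant $\la$ we have $\ha(\la)\ge-1$ for all $\al$. Lemma
\ref{le:Y}(iii) therefore gives
\begin{equation}\label{eq:step}
D(\la+p\nu)\ot B=D(\la+(p+1)\nu)\qquad(p\ge1,\ \nu\in W\mu).
\end{equation}
Hence $u_{\la_j}\ot B^{\ot j}=\bigcup_\nu D(\la_j+j\nu)$. Combine this with
Theorem \ref{th:main}.
\end{proof}

Put $p_i(\xi)=\lfloor k_i(\xi)/\gamma_i(\pi_i)\rfloor$. This is just
$k_i(\xi)$, except for $i=n$ in type $A_{2n}^{(2)}$. Define
\[
\xi^\flat=\xi-v\sum_ip_i(\xi)\pi_i.
\]
On $W_{\omega_i}\gamma_i$, the minimum of $\al(\xi^+)$ is $\gamma_i(\xi^+)$.
So $\gamma_i(\xi^+)-2<k_i(\xi)\le\gamma_i(\xi^+)$, and $\xi^\flat$ takes only
finitely many values on $P_l$. The KR crystal $B^{i,lc_i}$ has highest weight
$\pi_i$. Applying Theorem \ref{th:main} to products of these crystals gives
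the following factorization.

\begin{corollary}\label{co:st}
Let $\g$ be nonexceptional. Every Demazure crystal of level $l$ factors as
\[
D(\xi)\simeq D(\xi^\flat)\ot(B^{1,lc_1})^{\ot p_1(\xi)}\ot\cdots\ot
(B^{n,lc_n})^{\ot p_n(\xi)}.
\]
In a factorization of this form with any first factor, the $i$-th exponent is
at most $p_i(\xi)$.
\end{corollary}

\subsection{Application to characters}
No perfect crystal is needed in this subsection. Let $w_0$ be the longest
element of $W_0$. For dominant $\mu\in P_0$, put
$\chi_\mu=e^{-o}\ch D(o+w_0\mu)$. This is $W$-invariant, because the crystal is
stable under $F_1,\dots,F_n$. By Lemma \ref{le:face}(i), its Newton polytope
is the convex hull of $W\mu$, and the vertices have coefficient one.

\begin{theorem}\label{th:char}
Let $\g$ be of any affine type, $\mu\in\sum\Z_{\ge0}\pi_i$ and $\xi\in P_l$.
Then $\chi_\mu$ divides $\ch D(\xi)$ if and only if
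$\gamma_i(\mu)\le k_i(\xi)$ for all $i$. The quotient is $\ch D(\xi-v\mu)$. In
particular,
\[
\ch D(\xi)=\ch D(\xi^\flat)\prod_{i=1}^n\chi_{\pi_i}^{\,p_i(\xi)}.
\]
\end{theorem}

The proof rests on the identity
\begin{equation}\label{eq:coh}
\ch Y(\eta)=\chi_\mu\ch D(\eta).
\end{equation}
For dominant $\eta$, this is a character form of the Pappas--Rapoport
coherence conjecture, proved geometrically by Zhu \cite{Z} and refined by Hong
and Yu \cite{HY}. We give a direct proof. It uses the central element of the
$0$-Hecke algebra attached to the admissible set; cf.\ \cite{C}.

\begin{proof}
Given (\ref{eq:coh}), Lemmas \ref{le:Y}(iii) and \ref{le:div} prove the first
two assertions as in section 2.4. The case $\xi=o+w_0(\mu+\mu')$ recovers the
relation $\chi_{\mu+\mu'}=\chi_\mu\chi_{\mu'}$ of \cite{FL}, and the product
formula follows.

Let $\Delta_if=(f-e^{-\al_i}r_if)/(1-e^{-\al_i})$ be the Demazure operator. It
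commutes with multiplication by $\chi_\mu$, and $\ch F_iX=\Delta_i\ch X$ for
finite $X$ with the string property. By Lemma \ref{le:Y}(ii), it suffices to
prove (\ref{eq:coh}) for dominant $\eta$. For $\eta=o$ it holds by Lemma
\ref{le:Y}(i).

The translations $T=\{t_\nu\mid\nu\in W\mu\}$ lie in one coset $W\tau$ of the
extended affine Weyl group, where $\tau$ is a diagram automorphism. For
$x=w\tau$ put $\Delta_x=\Delta_w\tau$, so that $\Delta_xe^\la=\ch D(x\la)$ for
dominant $\la$. For a finite lower set $\A$ in the Bruhat order on $W\tau$,
expand its indicator function and define an operator by
\[
1_\A=\sum_x n_x1_{\preceq x},\qquad Z_\A=\sum_xn_x\Delta_x.
\]
Each $b\in B(\tau\la)$ has a least $x$ with $b\in D(x\la)$, given by the
initial direction of its Littelmann path \cite{L}. Evaluating the expansion
at that element shows that
\[
Z_\A e^\la=\ch\bigcup_{x\in\A}D(x\la).
\]

Substituting $\min(y,r_iy)$ for the argument $y$ turns $1_\A$ into
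$1_{\A\cup r_i\A}$, and $1_{\preceq x}$ into $1_{\preceq\max(x,r_ix)}$. Hence
$\Delta_iZ_\A=Z_{\A\cup r_i\A}$. In the same way,
$Z_\A\Delta_i=Z_{\A\cup\A r_i}$. Take for $\A$ the lower set generated by $T$.
These two lower sets are then generated by $T\cup r_iT$ and $T\cup Tr_i$, and
$r_iT=Tr_i$. So $Z_\A$ commutes with every $\Delta_i$, and
$Z_\A e^\la=\ch Y(\la)$.

The operator $Z_\A-\chi_\mu$ kills $e^o$. It therefore kills $\ch D(\xi)$ for
all $\xi\in o+M$. On $e^o\Z[P_0]$ it has the form
\[
e^of\longmapsto e^o\sum_{u\in W_0}g_u\,u(f)
\]
with rational functions $g_u$. We claim that all $g_u$ vanish.

Fix a regular dominant $\rho\in M$, and put $f_y=e^{-o}\ch D(o+y\rho)$ for
$y\in W_0$. Since $D(o+y\rho)\subset D(o+w_0\rho)$, the exponents of $u(f_y)$
lie in the convex hull of $W_0\rho$. The coefficient of $e^\rho$ in $u(f_y)$
is $1$ if $o+u^{-1}\rho\preceq o+y\rho$, and $0$ otherwise. After reordering,
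these coefficients form a unitriangular matrix. So $e^{|W_0|\rho}$ has
coefficient $\pm1$ in $\det(u(f_y))$. The equations $\sum_ug_uu(f_y)=0$ thus
force $g_u=0$. Hence $Z_\A e^\la=\chi_\mu e^\la$ for every dominant
$\la\in P_l$.
\end{proof}

\subsection{Application to the mixing index}
We recall the conditions of \cite{KMOU}. Fix $d\ge1$ and a sequence of letters
$i_a^{(j)}\in I$ ($j\ge1$, $1\le a\le d$). Put
\[
w_j=r_{i_d^{(j)}}\cdots r_{i_1^{(j)}},\qquad
F_a^{(j)}=F_{i_a^{(j)}}\cdots F_{i_1^{(j)}}.
\]
Given $\la$, write $u_{\la_{j-1}}=u_{\la_j}\ot\bar b_j$, and define
\[
B_a^{(j)}=F_a^{(j)}\{\bar b_j\},\qquad
B_d^{(m,\dots,j)}=F_d^{(m)}\bigl(\bar b_m\ot B_d^{(m-1,\dots,j)}\bigr).
\]
The conditions, required for all $j$ and $a$, are as follows.
\begin{description}
\item[(II)] $B_d^{(j+\kappa-1,\dots,j)}=B_d^{(j+\kappa-1,\dots,j+1)}\ot B$. For
$\kappa=1$ this means $B_d^{(j)}=B$.
\item[(III)] $\langle\la_j,h_i\rangle\le\varepsilon_i(b)$ for $i=i_a^{(j)}$ and
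all $b\in B_{a-1}^{(j)}$.
\item[(IV)] $w_j\cdots w_1$ has length $jd$.
\end{description}
The least possible $\kappa$ is the mixing index. Part (3) below is Conjecture
9.1 of \cite{KMOTU}.

\begin{theorem}\label{th:mix}
Let $B$ be any perfect crystal of level $l$.
\begin{enumerate}
\item[(1)] If a sequence satisfies (II)--(IV) for some $\la$ and $\kappa$,
then (D) holds and the mixing index is at most $2$.
\item[(2)] If (D) holds, there is a sequence that satisfies (II)--(IV) with
$\kappa=2$ for all $\la$ at once. For a given $\la$, a sequence with
$\kappa=1$ exists if and only if the stabilizer of $\la$ in $W$ is transitive
on $W\mu$.
\item[(3)] A sequence that satisfies (II)--(IV) with $\kappa=1$ for $l\La_0$
satisfies them with $\kappa=2$ for every $\la$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first restate (II) and (III), assuming (IV). By the tensor product rule,
(III) says that $F_d^{(j)}$ never changes the first factor of
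$u_{\la_j}\ot\bar b_j$. So it is equivalent to
\begin{equation}\label{eq:III}
D(w_j\la_{j-1})\subset u_{\la_j}\ot B.
\end{equation}
Since $\varepsilon_i(b\ot b')\ge\varepsilon_i(b)$, it then follows by induction
on $m$ that $u_{\la_m}\ot B_d^{(m,\dots,j)}=D(w_m\cdots w_j\la_{j-1})$. Thus
(II) becomes
\begin{equation}\label{eq:II}
D(w_m\cdots w_j\la_{j-1})=D(w_m\cdots w_{j+1}\la_j)\ot B
\end{equation}
for $m=j+\kappa-1$. By Lemma \ref{le:string}, it then holds for all larger
$m$ as well.

(1) Equation (\ref{eq:II}) gives (D). Put $\nu_j=w_j\la_{j-1}-\la_j$. By
Proposition \ref{pr:union} and Lemma \ref{le:Y}(i), (\ref{eq:II}) means
\begin{equation}\label{eq:single}
K(w_m\cdots w_{j+1}\la_j)\cap W\mu=\{w_m\cdots w_{j+1}\nu_j\}.
\end{equation}
In particular $\nu_j\in W\mu$. Take $m$ large and put $y=w_m\cdots w_{j+2}$.
Then $y\nu_{j+1}$ lies in $K(y\la_{j+1})$, and hence in
$K(y\la_{j+1}+y\nu_{j+1})=K(yw_{j+1}\la_j)$. Now (\ref{eq:single}) gives
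$\nu_{j+1}=w_{j+1}\nu_j$. Therefore
$w_{j+1}w_j\la_{j-1}=\la_{j+1}+2\nu_{j+1}$, and (\ref{eq:II}) for $m=j+1$
follows from (\ref{eq:step}).

(2) As the $m_i$ are integers, there is an affine map $\tau$ preserving $A$
such that $t_\nu\in W\tau$ for all $\nu\in W\mu$. Proposition \ref{pr:union}
shows that $\sigma=\tau^{-1}$. Choose $\nu_1\in W\mu$ and put
\begin{equation}\label{eq:std}
d=L,\qquad\nu_{j+1}=\tau^{-1}\nu_j,\qquad w_j=t_{\nu_j}\tau^{-1},
\end{equation}
with any reduced words for the $w_j$.

Then $w_j\cdots w_1=t_{j\nu_j}\tau^{-j}$ has length $jL$, which is (IV). For
every $\la$ we have $w_j\la_{j-1}=\la_j+\nu_j$, so Proposition \ref{pr:union}
gives (\ref{eq:III}). Equation (\ref{eq:step}) gives (\ref{eq:II}) for $m=j+1$.

By (\ref{eq:single}), $\kappa=1$ requires $K(\la_1)\cap W\mu$ to be a single
point. If it is one, taking it as $\nu_1$ in (\ref{eq:std}) gives $\kappa=1$.
Finally, $K(\la)=\tau K(\la_1)$ is a fundamental domain in $E_0$ for the
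stabilizer of $\la$, so it meets each orbit of that group once.

(3) By (\ref{eq:single}) we have $\nu_j\in K(\la_j)$. So
$\ell(\la_j+\nu_j)=L$ and $d\ge L$. By the proof of (1),
$w_j\cdots w_1o=\la_j+j\nu_j$, and $\ell(\la_j+j\nu_j)=jL$. The stabilizer of
$o$ is finite, so (IV) shows that $jd-jL$ is bounded. Hence $d=L$.

Thus $w_j$ is the unique shortest element sending $\la_{j-1}$ to
$\la_j+\nu_j$. The element $t_{\nu_j}\tau^{-1}$ does the same and has length
$L$, so it equals $w_j$. Then $\nu_{j+1}=w_{j+1}\nu_j=\tau^{-1}\nu_j$. The
sequence has the form (\ref{eq:std}), which works for every $\la$.
\end{proof}

\section{The $\widehat{\mathfrak{sl}}_{n+1}$ case}

Write $\xi\in P_l$ as an integer vector $(\xi_1,\dots,\xi_{n+1})$ modulo
$(1,\dots,1)$, with $\langle\xi,h_i\rangle=\xi_i-\xi_{i+1}$ for $i\ge1$. The
roots in $\Sigma$ are the forms $(x_a-x_b)/l$. Let $J_i$ be a set of positions
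of the $i$ largest entries of $\xi$. Let $\epsilon_{ab}$ be $1$ for $a<b$ and
$0$ otherwise. Then (\ref{eq:k}) becomes
\[
k_i(\xi)=\Bigl[\,\min_{a\in J_i,\ b\notin J_i}
\Bigl(\frac{\xi_a-\xi_b}{l}-\epsilon_{ab}\Bigr)\Bigr]_+ .
\]
For the symmetric tensor crystal $B^{1,l}$ studied in \cite{KMOU}, the paths
in $B_w(\la)$ end in exactly $k_1(w\la)$ free entries, whatever $w$ and $\la$
are.

\begin{example}
Take $n=2$, $\la=\La_0+\La_1$ and $w=r_1r_0r_2r_0r_1r_2r_0$. Then $l=2$ and
$w\la=(0,7,3)$. We find $k_1=k_2=1$ and
$(w\la)^\flat=(0,3,1)=r_1r_2r_0\la$. Corollary \ref{co:st} gives
\[
B_w(\la)\simeq B_{r_1r_2r_0}(\la)\ot B^{1,2}\ot B^{2,2},
\]
with $324=9\cdot6\cdot6$ elements. No further factor $B^{1,2}$ or $B^{2,2}$
splits off.
\end{example}

A proper reflection subgroup of the symmetric group is never transitive on a
nonzero orbit in $E_0$. So in this type Theorem \ref{th:mix} shows that
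$\kappa=1$ is attainable exactly for $\la=l\La_i$.

\section{Discussion}

We have not proved that (D) follows from perfectness. This is the only gap
between Theorem \ref{th:main} and the same statement for all perfect
crystals. Theorem \ref{th:char} and parts (1) and (3) of Theorem \ref{th:mix}
do not assume (D). Corollary \ref{co:st} extends to an exceptional type once
each $B^{i,lc_i}$ is known to be perfect and to satisfy (D). Indeed, (D)
passes to tensor products, by Proposition \ref{pr:union} at a deep point.

Our character formulas ignore the grading by $\delta$. For stable Demazure
modules, the grading is accounted for by fusion products \cite{CSVW,KV,VV}.
Theorem \ref{th:char} supplies the equality of dimensions that a similar
description of an arbitrary affine Demazure module would need.

\begin{thebibliography}{KMOTU}

\bibitem[AK]{AK} T. Akasaka and M. Kashiwara, Finite-dimensional
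representations of quantum affine algebras, Publ. RIMS 33 (1997).

\bibitem[AM]{AM} A. M. Armstrong and K. C. Misra, A note on
$U_q(D_4^{(3)})$-Demazure crystals, arXiv:1307.7674.

\bibitem[AS]{AS} P. Alexandersson and M. Sawhney, Properties of non-symmetric
Macdonald polynomials at $q=1$ and $q=0$, Ann. Comb. 23 (2019).

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres
4--6, Hermann, 1968.

\bibitem[C]{C} R. Cass, Central elements in affine mod $p$ Hecke algebras via
perverse $\mathbb F_p$-sheaves, arXiv:2004.00189.

\bibitem[CSVW]{CSVW} V. Chari, P. Shereen, R. Venkatesh and J. Wand, A
Steinberg type decomposition theorem for higher level Demazure modules,
arXiv:1408.4090.

\bibitem[FL]{FL} G. Fourier and P. Littelmann, Tensor product structure of
affine Demazure modules and limit constructions, arXiv:math/0412432.

\bibitem[FOS]{FOS} G. Fourier, M. Okado and A. Schilling, Perfectness of
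Kirillov--Reshetikhin crystals for nonexceptional types, arXiv:0811.1604.

\bibitem[FSS]{FSS} G. Fourier, A. Schilling and M. Shimozono, Demazure
structure inside Kirillov--Reshetikhin crystals, arXiv:math/0605451.

\bibitem[HY]{HY} J. Hong and H. Yu, A refinement of the coherence conjecture
of Pappas and Rapoport, arXiv:2412.15062.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd
ed., Cambridge University Press, 1990.

\bibitem[KMN]{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T.
Nakashima and A. Nakayashiki, Affine crystals and vertex models, Int. J. Mod.
Phys. A 7, Suppl. 1A (1992).

\bibitem[K1]{K1} M. Kashiwara, The crystal base and Littelmann's refined
Demazure character formula, Duke Math. J. 71 (1993).

\bibitem[K2]{K2} M. Kashiwara, On level-zero representations of quantized
affine algebras, Duke Math. J. 112 (2002).

\bibitem[K3]{K3} M. Kashiwara, Level zero fundamental representations over
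quantized affine algebras and Demazure modules, Publ. RIMS 41 (2005),
arXiv:math/0309142.

\bibitem[KMOTU]{KMOTU} A. Kuniba, K. C. Misra, M. Okado, T. Takagi and J.
Uchiyama, Crystals for Demazure modules of classical affine Lie algebras,
arXiv:q-alg/9707014.

\bibitem[KMOU]{KMOU} A. Kuniba, K. C. Misra, M. Okado and J. Uchiyama,
Demazure modules and perfect crystals, arXiv:q-alg/9607011.

\bibitem[KV]{KV} D. Kus and R. Venkatesh, Twisted Demazure modules, fusion
product decomposition and twisted $Q$-systems, arXiv:1409.1201.

\bibitem[L]{L} P. Littelmann, A Littlewood--Richardson rule for symmetrizable
Kac--Moody algebras, Invent. Math. 116 (1994).

\bibitem[N]{N} K. Naoi, Demazure crystals and tensor products of perfect
Kirillov--Reshetikhin crystals with various levels, arXiv:1108.3139.

\bibitem[S]{S} Y. B. Sanderson, Real characters for Demazure modules of rank
two affine Lie algebras, J. Algebra 184 (1996).

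\bibitem[Sc]{Sc} F. Schremmer, Affine Bruhat order and Demazure products,
arXiv:2205.02633.

\bibitem[ST]{ST} A. Schilling and P. Tingley, Demazure crystals,
Kirillov--Reshetikhin crystals, and the energy function, arXiv:1104.2359.

\bibitem[VV]{VV} R. Venkatesh and S. Viswanath, A note on the fusion product
decomposition of Demazure modules, arXiv:2102.01334.

\bibitem[Z]{Z} X. Zhu, On the coherence conjecture of Pappas and Rapoport,
Ann. of Math. 180 (2014).

\end{thebibliography}

\end{document}
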